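\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=20mm,bottom=20mm,left=25mm,right=25mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ITE}{\mathrm{ITE}}
\newcommand{\DE}{\mathrm{DE}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}

\title{What is estimated by generalized linear mixed models in cluster randomized trials? --- Positive weights and a sharp condition for the correct sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cluster randomized trials are usually analyzed with mixed effects models. Previous work has shown that, with informative sizes, the treatment coefficient of a linear mixed model need not converge to any standard estimand. For logistic and other generalized linear mixed models, it has not been known whether the coefficient even has the correct sign. We answer this question for every complete cross-sectional design without carryover, including parallel, crossover and stepped wedge trials. We allow arbitrary informative sizes, treatment effect heterogeneity and model misspecification. If the inverse covariance matrix of the random effects is diagonally dominant, the limit of the coefficient is a positive multiple of a positively weighted average of individual treatment effects. This covers the exchangeable, nested exchangeable and exponential decay models, for continuous, binary, ordinal and count outcomes. The condition is sharp for linear, logistic and Poisson models. Whenever a nonsingular covariance matrix violates it, there is a balanced trial in which treatment harms no one and helps on average in every period, yet the maximum likelihood estimate is negative with probability tending to one. Random time slopes and Toeplitz structures can fail in this way, as can logistic estimating equations with an exchangeable working correlation. Under the dominance condition, we also show that the likelihood-based randomization test is valid, with any number of clusters, for the null hypothesis that treatment benefits no one.
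\end{abstract}

\noindent\textbf{Keywords:} cluster randomized trials, generalized linear mixed models, informative sizes, estimands, misspecification, sign reversal

\section{Introduction}

Cluster randomized trials (CRTs) assign whole hospitals, schools or communities to treatment. Many follow their clusters over several periods, as in the cluster randomized crossover (CRXO) and stepped wedge designs. The usual analysis is a mixed effects model with period effects, one treatment coefficient and random effects for the clusters \cite{nevins}. For binary or count outcomes this is a generalized linear mixed model (GLMM). The sign of its treatment coefficient is often the main conclusion of the trial.

Recent work asks what this coefficient estimates when treatment effects vary with the number of individuals in a cluster or period, that is, when sizes are informative. In parallel trials, the linear exchangeable model is then inconsistent for both the individual-average and the cluster-average treatment effect \cite{twoweights}. Lee et al.\ \cite{lee} defined four estimands for the 2-period CRXO trial and derived the limits of common linear estimators. They found that the nested exchangeable model generally targets none of the four. Consistent alternatives have since been built from standardization \cite{fang}, treatment by size interactions \cite{lhl} and fixed effects \cite{leeli}. These methods replace the mixed model coefficient, and so leave its meaning open.

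The least one can ask of the coefficient is that it not indicate harm when treatment harms no one. This is not automatic. Regressions on longitudinal data can give some treatment effects negative weight \cite{dcdh,kenny}, although randomization removes the problem for least squares under suitable specifications \cite{borusyak}. The closest result for CRTs is that of Lee, Turner and Kenny \cite{ltk}. They showed that the linear exchangeable model gives nonnegative weights to period-specific effects in a standard stepped wedge trial with equal cell sizes. These arguments rely on linearity. For nonlinear GLMMs, the literature on misspecification gives bias calculations for particular departures from the model, and conditions under which a null coefficient is preserved \cite{neuhaus,heagerty,litiere}. To our knowledge, it does not determine the sign under heterogeneous effects.

In this article, we show that the answer depends on one property of the working model: whether the inverse covariance matrix of its random effects is diagonally dominant. Sections \ref{s:po} and \ref{s:models} define the estimands and models. Section \ref{s:limits} gives the implied estimand under this condition (Theorem \ref{t:main}) and shows that the condition is necessary (Theorem \ref{t:converse}). Section \ref{s:test} gives an exact test for trials with few clusters (Theorem \ref{t:test}). Section \ref{s:disc} concludes, and all proofs are in the Appendix.

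\section{Potential Outcomes \& Estimands}\label{s:po}

Clusters $i=1,\dots,I$ are observed in periods $j=1,\dots,J$, with $K_{ij}\ge1$ individuals in cell $(i,j)$. Each cluster is randomized to a treatment sequence $Z_i$ in a set $\mathcal Z\subseteq\{0,1\}^J$ with at least two elements. Individual $k$ in cell $(i,j)$ has covariates $X_{ijk}$, real potential outcomes $Y_{ijk}(0)$ and $Y_{ijk}(1)$, and treatment effect
\[
\ITE_{ijk}=Y_{ijk}(1)-Y_{ijk}(0).
\]
As in \cite{lee}, there is no carryover, and assignment does not affect who is observed. Under sequence $z$ the outcome vector is $Y_i(z)=(Y_{ijk}(z_j))_{j,k}$, and we observe $Y_i=Y_i(Z_i)$. Let $W_i$ collect the sizes, covariates and potential outcomes of cluster $i$.

\begin{description}
\item[A1.] The $W_i$ are independent and identically distributed.
\item[A2.] The assignments are independent of $(W_1,\dots,W_I)$, and the fraction of clusters assigned to each $z\in\mathcal Z$ converges in probability to some $p_z>0$.
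\end{description}
Nothing restricts the dependence among sizes, outcomes and treatment effects within a cluster. Let $\pi$ and $C$ be the mean vector and covariance matrix of a sequence drawn from $(p_z)$. Period $j$ has \emph{positivity} if $0<\pi_j<1$.

For weights $w_{ijk}\ge0$, the weighted average treatment effect \cite{chenli,lee} is
\begin{equation}\label{e:wate}
\mathrm{wATE}=\frac{E\big[\sum_{j,k}w_{ijk}\ITE_{ijk}\big]}{E\big[\sum_{j,k}w_{ijk}\big]}.
\end{equation}
The weights $1$, $1/K_{ij}$, $1/\sum_jK_{ij}$ and $1/E[K_{ij}]$ give the individual-average (iATE), cluster-period-average, cluster-average and period-average treatment effects.

We code larger outcomes as better, and say that effects are \emph{monotone} if $\ITE_{ijk}\ge0$ for all $j,k$ almost surely. Every wATE is then nonnegative. Only one $Y_i(z)$ is ever observed, so it suffices that some joint version of the potential outcomes is monotone. For example, suppose that binary outcomes are independent given arbitrary latent characteristics of the cluster and its members, and that treatment lowers no individual's success probability. Generating both potential outcomes from one uniform variable then gives monotone effects.

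\section{Analytic Models for Longitudinal CRTs}\label{s:models}

\subsection{Outcome models}

The working model draws cell random effects $a_i=(a_{i1},\dots,a_{iJ})$ from the centered normal law $N_G$ with covariance matrix $G$, which may be singular. Given $a_i$, it treats the outcomes as independent with density $f(y\mid\eta_{ijk})$, where
\[
\eta_{ijk}=\phi_j+\delta Z_{ij}+X_{ijk}^\top\beta+a_{ij}.
\]
No part of this model is assumed to be true. Let $\xi$ collect $\beta$ and any dispersion or threshold parameters, and put $o_{ijk}=X_{ijk}^\top\beta$.

We allow cluster weights $m_i>0$ and cell weights $c_{ij}>0$ that depend on the cluster's sizes and covariates, such as inverse size weights. For $\theta\in\mathbb R^J$, define
\begin{equation}\label{e:lik}
\ell_i(y;\theta)=m_i\log\int\exp\Big\{\sum_jc_{ij}\sum_k\log f(y_{jk}\mid\theta_j+o_{ijk}+a_j)\Big\}N_G(da).
\end{equation}
Cluster $i$ contributes $\ell_i(Y_i;\phi+\delta Z_i)$ to the log-likelihood.

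Let $\mathcal A$ be the class of continuously differentiable functions $\psi$ with $|\psi(x)|+|\psi'(x)|\le Me^{M|x|}$ for some $M$. Write $g(y,\eta)=\partial\log f(y\mid\eta)/\partial\eta$.
\begin{description}
\item[A3.] For every possible outcome $y$, both $\log f(y\mid\cdot)$ and $g(y,\cdot)$ belong to $\mathcal A$, and $\partial g/\partial\eta<0$. For every $\eta$, $g(y,\eta)$ is strictly increasing in $y$.
\end{description}
Thus the likelihood is log-concave and has a monotone likelihood ratio. A3 holds for the linear, logistic, probit, complementary log-log and proportional odds models, and for the Poisson, negative binomial and gamma models with log link.

We call the linear, logistic and Poisson models \emph{canonical}. For these, $\log f(y\mid\eta)$ equals $\{y\eta-b(\eta)\}/\sigma^2$ plus a term free of $\eta$, with $b(\eta)=\eta^2/2$, $\log(1+e^\eta)$ and $e^\eta$, respectively. The mean function is $\mu=b'$. We set $\sigma^2=1$ in all models other than the linear one.

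\subsection{Random effects structures}

A symmetric matrix $Q$ is \emph{diagonally dominant} if $Q_{jj}\ge\sum_{l\ne j}|Q_{jl}|$ for all $j$. Let $\mathcal D$ be the set of covariance matrices $G$ for which $(G+\epsilon\Id)^{-1}$ is diagonally dominant for every $\epsilon>0$.

\begin{prop}\label{p:class}
\begin{enumerate}
\item $G\in\mathcal D$ if and only if, for every $\epsilon>0$, each row of $T_\epsilon=G(G+\epsilon\Id)^{-1}$ has absolute sum at most one.
\item A nonsingular $G$ belongs to $\mathcal D$ if and only if $G^{-1}$ is diagonally dominant.
\item $\mathcal D$ is closed, and it contains every matrix of the form
\begin{equation}\label{e:G}
G_{jl}=\tau_\alpha^2+\tau_\gamma^2\,1\{j=l\}+\tau_\omega^2\,r^{|j-l|},\qquad 0\le r\le1.
\end{equation}
\end{enumerate}
\end{prop}

The matrix $T_\epsilon$ maps cell residuals to predicted random effects in a linear model. Part 1 therefore says that no predicted random effect can exceed the largest residual in absolute value. The family \eqref{e:G} includes the independence model ($G=0$), the exchangeable model (EME, $\tau_\gamma=\tau_\omega=0$), the nested exchangeable model (NEME, $\tau_\omega=0$) and the exponential decay model \cite{kasza}.

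\section{Convergence Limits and Implied Estimands of Mixed Model Estimators}\label{s:limits}

Let $s_i(z)$ be the gradient of $\ell_i(Y_i(z);\theta)$ at $\theta=\phi+\delta z$. The score equations for $(\phi,\delta)$ are $\sum_is_i(Z_i)=0$ and $\sum_iZ_i^\top s_i(Z_i)=0$. Their limits are
\begin{equation}\label{e:score}
\sum_zp_zE[s_i(z)]=0,\qquad\sum_zp_z\,z^\top E[s_i(z)]=0,
\end{equation}
where a solution is understood to make each $s_i(z)$ integrable. Our positive results hold for every solution and every value of $\xi$ and $G\in\mathcal D$. It therefore does not matter how these nuisance parameters are estimated. Table \ref{tab} summarizes the conclusions.

\begin{table}[ht]
\caption{Can the treatment coefficient converge to a negative value when effects are monotone?}\label{tab}
\centering
\begin{tabular}{|l l l|}
\hline
Working model & Sign reversal & Result\\
\hline\hline
Independence, EME or NEME, under A3 & Never & Corollary \ref{c:sign}\\
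Exponential decay, under A3 & Never & Corollary \ref{c:sign}\\
Canonical model, Toeplitz or unstructured $G$ & Possible with $J=3$ & Example 1\\
Canonical model, random time slopes & Possible with $J=3$ & Example 2\\
Logistic estimating equations, exchangeable & Possible with $J=2$ & Example 3\\
\hline
\end{tabular}
\end{table}

\subsection{Diagonally dominant models}

\begin{theorem}\label{t:main}
Assume A1--A3. Fix any $\xi$ and any $G\in\mathcal D$, and let $(\phi^*,\delta^*)$ solve \eqref{e:score}. The weights $w_{ijk}$ and $v_{ijk}$ defined in \eqref{e:weights} are strictly positive in periods with positivity, are zero in all other periods, and satisfy
\begin{equation}\label{e:main}
E\Big[\sum_{j,k}\big(w_{ijk}\ITE_{ijk}-\delta^*v_{ijk}\big)\Big]=0.
\end{equation}
Consequently, if $E[\sum_{j,k}w_{ijk}(1+|\ITE_{ijk}|)]<\infty$, then
\begin{equation}\label{e:ratio}
\delta^*=\frac{\mathrm{wATE}}{\bar v},\qquad\bar v=\frac{E[\sum_{j,k}v_{ijk}]}{E[\sum_{j,k}w_{ijk}]}>0.
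\end{equation}
For a canonical model, $w_{ijk}=w_{ij}$ is constant within cells. In periods with positivity,
\begin{equation}\label{e:two}
0<w_{ij}<2w^0_{ij},\qquad w^0_{ij}=m_ic_{ij}\pi_j(1-\pi_j)/\sigma^2,
\end{equation}
where $w_{ij}^0$ is the weight under the independence model. Moreover, $v_{ijk}/w_{ijk}$ is a weighted average of values of the variance function $\mu'$. Hence $\bar v=1$ in the linear model and $\bar v\le1/4$ in the logistic model.
\end{theorem}

The coefficient is thus a member of the family \eqref{e:wate}, converted to the link scale by $\bar v$. By \eqref{e:two}, random effects can at most double an individual's weight, and can never make it negative. In the linear model the weights reduce to
\[
w_{ij}=\frac{m_i}{K_{ij}}\sum_lC_{jl}\big[(G+N_i)^{-1}\big]_{jl},\qquad N_i=\mathrm{diag}\Big(\frac{\sigma^2}{c_{ij}K_{ij}}\Big)_{j}.
\]
For the NEME in a balanced 2-period CRXO trial with $c_{ij}=1$ and $K_{i1}=K_{i2}=K_i$, this is proportional to $m_i/(\sigma^2+K_i\tau_\gamma^2)$, which recovers the limit in \cite{lee}. In nonlinear models the weights also depend on the potential outcomes, but the bounds \eqref{e:two} do not.

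The proof has two parts. Randomization turns \eqref{e:score} into a comparison of the same cluster under two sequences $z$ and $\tilde z$. We then shift the linear predictors by $t(z-\tilde z)$ and follow the conditional law of the random effects given the data. Lemma \ref{l:key} shows that no random effect moves by more than $t$, so the random effects cannot overcompensate for the shift.

\begin{corollary}[No sign reversal]\label{c:sign}
In the setting of Theorem \ref{t:main}, suppose that effects are monotone. Then $\delta^*\ge0$. Moreover, $\delta^*>0$ if and only if, with positive probability, some individual in a period with positivity has $\ITE_{ijk}>0$.

In that case $\Pr(\hat\delta>0)\to1$ for any estimator $(\hat\phi,\hat\delta,\hat\xi,\hat G)$ that, with probability tending to one, solves the score equations for $(\phi,\delta)$ and lies in a compact set on which $G\in\mathcal D$ and each $s_i(z)$ is continuous with an integrable envelope. The same statements hold with all signs reversed.
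\end{corollary}

For the EME and NEME we can also bound the magnitude, and allow treatment to harm some cells. Let $\Delta_{ij}=\sum_k\ITE_{ijk}$, with positive and negative parts $\Delta_{ij}^\pm$. Put $\Delta^\pm=E[\sum_j\Delta_{ij}^\pm]/E[\sum_jK_{ij}]$, so that $\mathrm{iATE}=\Delta^+-\Delta^-$.

\begin{corollary}\label{c:bounds}
Consider an unweighted linear or logistic EME or NEME. Put $B_0=1/\sigma^2$ or $B_0=1/4$, respectively, and define the design effect $\DE_i=1+(\tau_\gamma^2+J\tau_\alpha^2)B_0\max_jK_{ij}$. Then
\[
w_{ij}^0/\DE_i\le w_{ij}\le(2-1/\DE_i)\,w^0_{ij}.
\]
Suppose also that $\pi_j=1/2$ for all $j$, that $\DE_i\le D$ almost surely, and that $E[\sum_jK_{ij}]$ and $\Delta^\pm$ are finite. Then $\delta^*>0$ whenever $\Delta^+>(2D-1)\Delta^-$. If $\Delta^-=0$, then $\delta^*\ge\mathrm{iATE}/(2D-1)$ in the linear model and $\delta^*\ge4\,\mathrm{iATE}/(2D-1)$ in the logistic model.
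\end{corollary}

\subsection{Models without diagonal dominance}

Without dominance the sign can be wrong, even with equal sizes and with $G$ estimated from the data.

\begin{theorem}\label{t:converse}
Consider an unweighted canonical model without covariates and with $\sigma^2$ fixed. Let it be fitted by maximum likelihood over $(\phi,\delta)\in[-R,R]^{J+1}$, $R>0$, and over $G$ in a compact set $\mathcal G$ of covariance matrices. Suppose that $\mathcal G$ contains a nonsingular $G_0\notin\mathcal D$, and put $Q=G_0^{-1}$.
\begin{enumerate}
\item There is a design with two complementary sequences and equal allocation for which
\begin{equation}\label{e:neg}
\sum_jC_{jl}Q_{jl}<0\quad\text{for some period }l.
\end{equation}
\item For any design satisfying \eqref{e:neg}, there is a population with equal cell sizes, monotone effects and a strictly positive average effect in every period, for which $\Pr(\hat\delta<-c)\to1$ for some $c>0$. Every maximizer of the limiting likelihood solves \eqref{e:score} and has $\delta<0$.
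\end{enumerate}
\end{theorem}

The population in part 2 follows the working model exactly, except that the treatment effect differs between periods. Its four standard estimands coincide and are positive.

Call a family of covariance matrices \emph{sign-preserving} if, for every design and every population with monotone effects, no solution of \eqref{e:score} with $G$ in the family has $\delta^*<0$.

\begin{corollary}\label{c:iff}
For a canonical model, a family in which the nonsingular matrices are dense is sign-preserving if and only if it is contained in $\mathcal D$.
\end{corollary}

\subsection{Illustrative examples}

The matrices in the first two examples may be multiplied by any positive constant, so the intracluster correlation can be arbitrarily small.

\medskip\noindent\textbf{Example 1 (Toeplitz correlation).} Let $J=3$, with correlation $0.8$ between adjacent random effects and $0.4$ at lag two. The middle row of $Q$ is proportional to $(-4,7,-4)$. Its sum is negative, so \eqref{e:neg} holds in the parallel design with sequences $(1,1,1)$ and $(0,0,0)$.

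\medskip\noindent\textbf{Example 2 (Random time slopes).} Let $G_0=2\,\one\one^\top+2\,tt^\top+\Id$ with $t=(-1,0,1)^\top$. This model has a random intercept, a random slope and a cluster-period term. The first row of $Q$ is $(11,-10,4)/35$. Since $11-10-4<0$, condition \eqref{e:neg} holds in the CRXO design with sequences $(1,1,0)$ and $(0,0,1)$.

\medskip\noindent\textbf{Example 3 (Generalized estimating equations).} Consider a balanced 2-period parallel trial with 100 individuals per cell and control success probabilities $0.1$ and $0.2$. Let treatment raise the marginal log odds by $\epsilon$ in period 1 and have no effect in period 2. Fit logistic estimating equations with period effects and an exchangeable working correlation of $0.05$. For small $\epsilon>0$, the limiting equations have a unique root near the null solution, and its treatment coefficient is
\[
\delta^*=-\tfrac{129}{575}\,\epsilon+o(\epsilon)\approx-0.22\,\epsilon
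\]
(Appendix \ref{a:gee}). With a monotone version of the same effects, Corollary \ref{c:sign} shows that the logistic EME and NEME have positive limits.

\section{Exact Inference with Few Clusters}\label{s:test}

Randomization tests based on a GLMM are known to be exact for the sharp null hypothesis of no effect on anyone \cite{braun}. Rejecting that hypothesis does not by itself establish a benefit. We consider instead the one-sided hypothesis
\[
H_0:\ \ITE_{ijk}\le0\ \text{ for all }i,j,k,
\]
with all $W_i$ held fixed. The assignment $\mathbf Z=(Z_1,\dots,Z_I)$ may follow any known law that depends only on sizes and covariates. This includes stratified and constrained randomization.

Choose $\phi$, $\delta>0$, $\xi$ and $G$ in advance, for example from the sample size calculation. Put $\Lambda(\mathbf z,\mathbf y)=\sum_i\ell_i(y_i;\phi+\delta z_i)$, and let $\mathbf Y$ be the observed outcomes. With $\tilde{\mathbf Z}$ an independent re-randomization and $V$ an independent uniform variable on $(0,1)$, define
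\[
P=\Pr\nolimits_{\tilde{\mathbf Z}}\{\Lambda(\tilde{\mathbf Z},\mathbf Y)>\Lambda(\mathbf Z,\mathbf Y)\}+V\Pr\nolimits_{\tilde{\mathbf Z}}\{\Lambda(\tilde{\mathbf Z},\mathbf Y)=\Lambda(\mathbf Z,\mathbf Y)\}.
\]
Setting $V=1$ gives the usual, slightly more conservative, $p$-value.

\begin{theorem}\label{t:test}
Assume A3 and $G\in\mathcal D$. For every number of clusters and every set of potential outcomes satisfying $H_0$, we have $\Pr(P\le\alpha)\le\alpha$ for all $\alpha\in(0,1)$. If the model is unweighted, then among all level $\alpha$ tests of $H_0$ this test is the most powerful against the working model with the chosen parameter values.
\end{theorem}

The new step is that the GLMM likelihood ratio increases with every treated outcome and decreases with every control outcome. Validity then follows by the argument of Rosenbaum \cite{rosenbaum} and Caughey et al.\ \cite{caughey}, and optimality by that of Lehmann and Stein \cite{lehmann}. A poor choice of parameter values can cost power but not validity.

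\section{Discussion}\label{s:disc}

The findings of \cite{twoweights,lee} show that a mixed model coefficient should not be reported as an estimate of a pre-specified average effect when sizes may be informative. Our results do not change that advice. They show what the coefficient retains. In a dominant model it averages individual effects with positive weights, whatever the true distribution of the data. When treatment helps some cells and harms others, differently weighted averages can disagree in sign, and Corollary \ref{c:bounds} limits how far this can go.

The results also bear on the choice of model. Richer covariance structures are often adopted to protect against misspecification, and estimating equations are often regarded as safer than GLMMs. Examples 1--3 show that either choice can give up a guarantee that the standard mixed models have.

Lemma \ref{l:key} holds in any dimension. Corollary \ref{c:sign} and Theorem \ref{t:test} therefore extend, with the same proofs, to models with one random effect per observation whose covariance matrix is in $\mathcal D$. Closed cohort designs with cluster and individual random intercepts are an example.

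There are several limitations. We treat the exact likelihood, and not its Laplace or penalized quasi-likelihood approximations. We exclude carryover and effects that vary with exposure time, which can reverse the sign even in the linear exchangeable model \cite{kenny}. We do not cover working models with random treatment effects, or incomplete designs in which the observed periods depend on the sequence. Finally, necessity is a statement about all designs. A particular design may tolerate some matrices outside $\mathcal D$.

\subsection{Conclusion}

The exchangeable, nested exchangeable and exponential decay GLMMs estimate a positive multiple of a positively weighted average treatment effect, under arbitrary informative sizes and misspecification. For linear, logistic and Poisson models with a nonsingular covariance matrix, diagonal dominance of its inverse is exactly the condition that rules out sign reversal in every design.

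\begin{thebibliography}{99}\small
\bibitem{nevins} Nevins P, Ryan M, Davis-Plourde K, et al. Adherence to key recommendations for design and analysis of stepped-wedge cluster randomized trials: a review of trials published 2016--2022. \emph{Clin Trials} 2024;21:199--210.
\bibitem{twoweights} Wang X, Turner EL, Li F, et al. Two weights make a wrong: cluster randomized trials with variable cluster sizes and heterogeneous treatment effects. \emph{Contemp Clin Trials} 2022;114:106702.
\bibitem{lee} Lee KM, Forbes AB, Kasza J, Copas A, Kahan BC, Young PJ, Harhay MO, Li F. What is estimated in cluster randomized crossover trials with informative sizes? A survey of estimands and common estimators. arXiv:2505.00925, 2025.
\bibitem{fang} Fang X, Wang X, Heagerty PJ, Wang B, Li F. Model-robust standardization in stepped wedge cluster randomized trials. arXiv:2507.17190, 2025.
\bibitem{lhl} Lee KM, Harhay MO, Li F. Include an interaction: simple and robust causal inference in cluster randomized trials with informative cluster sizes. arXiv:2608.28943, 2026.
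\bibitem{leeli} Lee KM, Li F. Fixed-effects models for causal inference in longitudinal cluster randomized and quasi-experimental trials. arXiv:2604.07756, 2026.
\bibitem{dcdh} de Chaisemartin C, D'Haultf{\oe}uille X. Two-way fixed effects estimators with heterogeneous treatment effects. \emph{Am Econ Rev} 2020;110:2964--2996.
\bibitem{kenny} Kenny A, Voldal EC, Xia F, Heagerty PJ, Hughes JP. Analysis of stepped wedge cluster randomized trials in the presence of a time-varying treatment effect. \emph{Stat Med} 2022;41:4311--4339.
\bibitem{borusyak} Borusyak K, Hull P. Negative weights are no concern in design-based specifications. \emph{AEA Pap Proc} 2024;114:597--600.
\bibitem{ltk} Lee KM, Turner EL, Kenny A. Analysis of stepped-wedge cluster randomized trials when treatment effects vary by exposure time or calendar time. arXiv:2409.14706, 2024.
\bibitem{neuhaus} Neuhaus JM, Hauck WW, Kalbfleisch JD. The effects of mixture distribution misspecification when fitting mixed-effects logistic models. \emph{Biometrika} 1992;79:755--762.
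\bibitem{heagerty} Heagerty PJ, Kurland BF. Misspecified maximum likelihood estimates and generalised linear mixed models. \emph{Biometrika} 2001;88:973--985.
\bibitem{litiere} Liti\`ere S, Alonso A, Molenberghs G. Type I and type II error under random-effects misspecification in generalized linear mixed models. \emph{Biometrics} 2007;63:1038--1044.
\bibitem{chenli} Chen X, Li F. Model-assisted analysis of covariance estimators for stepped wedge cluster randomized experiments. \emph{Scand J Stat} 2025;52:416--446.
\bibitem{kasza} Kasza J, Hemming K, Hooper R, Matthews JNS, Forbes AB. Impact of non-uniform correlation structure on sample size and power in multiple-period cluster randomised trials. \emph{Stat Methods Med Res} 2019;28:703--716.
\bibitem{braun} Braun TM, Feng Z. Optimal permutation tests for the analysis of group randomized trials. \emph{J Am Stat Assoc} 2001;96:1424--1432.
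\bibitem{rosenbaum} Rosenbaum PR. \emph{Observational Studies}. 2nd ed. Springer; 2002.
\bibitem{caughey} Caughey D, Dafoe A, Li X, Miratrix L. Randomisation inference beyond the sharp null: bounded null hypotheses and quantiles of individual treatment effects. \emph{J R Stat Soc B} 2023;85:1471--1491.
\bibitem{lehmann} Lehmann EL, Stein C. On the theory of some non-parametric hypotheses. \emph{Ann Math Stat} 1949;20:28--45.
\bibitem{holley} Holley R. Remarks on the FKG inequalities. \emph{Commun Math Phys} 1974;36:227--231.
\bibitem{dobrushin} Dobrushin RL. Prescribing a system of random variables by conditional distributions. \emph{Theory Probab Appl} 1970;15:458--486.
\bibitem{hs} Helffer B, Sj\"ostrand J. On the correlation for Kac-like models in the convex case. \emph{J Stat Phys} 1994;74:349--409.
\bibitem{bs} Brezis H, Strauss WA. Semi-linear second-order elliptic equations in $L^1$. \emph{J Math Soc Japan} 1973;25:565--590.
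\bibitem{tierney} Tierney L. Markov chains for exploring posterior distributions. \emph{Ann Stat} 1994;22:1701--1762.
\bibitem{price} Price R. A useful theorem for nonlinear devices having Gaussian inputs. \emph{IRE Trans Inf Theory} 1958;4:69--72.
\bibitem{bl} Brascamp HJ, Lieb EH. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J Funct Anal} 1976;22:366--389.
\end{thebibliography}

\appendix

\section{Proof of Proposition \ref{p:class}}

\emph{Part 1.} Put $A=(G+\epsilon\Id)^{-1}$. The matrix $T_\epsilon=\Id-\epsilon A$ is positive semidefinite, so its diagonal is nonnegative. The absolute sum of its $j$th row is therefore $1-\epsilon(A_{jj}-\sum_{l\ne j}|A_{jl}|)$.

\emph{Part 2.} Necessity follows by letting $\epsilon\downarrow0$. Conversely, let $Q=G^{-1}$ be diagonally dominant and let $y=T_\epsilon x$, so that $x=y+\epsilon Qy$. At an index $j$ maximizing $|y_j|$, dominance gives $y_j(Qy)_j\ge0$, and hence $|x_j|\ge|y_j|$. Thus $\|T_\epsilon x\|_\infty\le\|x\|_\infty$, and part 1 applies.

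\emph{Part 3.} By its definition, $\mathcal D$ is closed and is stable under adding $\tau_\gamma^2\Id$. We may therefore assume $\tau_\gamma=0$, $\tau_\omega>0$ and $r<1$. The inverse $Q$ of $(\tau_\omega^2r^{|j-l|})$ is tridiagonal, with nonpositive off-diagonal entries and positive row sums $q=Q\one$. Adding $\tau_\alpha^2\one\one^\top$ to the covariance changes the inverse to
\[
Q-\frac{\tau_\alpha^2}{1+\tau_\alpha^2\one^\top q}\,qq^\top.
\]
This matrix has nonpositive off-diagonal entries and positive row sums $q/(1+\tau_\alpha^2\one^\top q)$. It is therefore diagonally dominant.\qed

\section{Stability of the conditional law of the random effects}\label{a:lemma}

Let $h_1,\dots,h_J$ be concave functions with $h_j,h_j'\in\mathcal A$. For $\theta\in\mathbb R^J$, define the probability measure
\[
\Pi_\theta(da)\propto\exp\Big\{\sum_jh_j(\theta_j+a_j)\Big\}N_G(da).
\]
Write $E_\theta$ and $\Cov_\theta$ for its moments, and put $\eta_j=\theta_j+a_j$. A concave function lies below its tangents, so the exponential factor grows at most exponentially in $a$. This justifies the differentiations under the integral sign below.

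For $u\in\mathbb R^J$, let $\partial_u$ denote the derivative in $\theta$ along $u$, and put $U=\sum_lu_lh_l'(\eta_l)$. For $\psi\in\mathcal A$,
\begin{equation}\label{e:deriv}
\partial_uE_\theta\psi(\eta_j)=u_jE_\theta\psi'(\eta_j)+\Cov_\theta(\psi(\eta_j),U).
\end{equation}

\begin{lemma}\label{l:key}
Let $G\in\mathcal D$ and $\|u\|_\infty\le1$, and put $\kappa=1$.
\begin{enumerate}
\item[(a)] For $t>0$, there is a coupling of $a\sim\Pi_\theta$ and $\tilde a\sim\Pi_{\theta+tu}$ with $\|\tilde a-a\|_\infty\le\kappa t$.
\item[(b)] For each $j$, there is a measurable function $r_j$ with $|r_j|\le\kappa$ such that
\[
\Cov_\theta(\psi(\eta_j),U)=-E_\theta[\psi'(\eta_j)r_j(\eta_j)]\quad\text{for all }\psi\in\mathcal A.
\]
\item[(c)] $|E_\theta r_j(\eta_j)|<1$ for each $j$.
\item[(d)] If $G=\tau_\alpha^2\one\one^\top+\tau_\gamma^2\Id$ and $-h_j''\le B$ for all $j$, then (a) and (b) hold with $\kappa=B\lambda/(1+B\lambda)$, where $\lambda=\tau_\gamma^2+J\tau_\alpha^2$.
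\end{enumerate}
\end{lemma}

The coupling method follows Holley \cite{holley} and Dobrushin \cite{dobrushin}. Part (b) is in the spirit of the covariance representation of Helffer and Sj\"ostrand \cite{hs} and the $L^1$ estimates of Brezis and Strauss \cite{bs}.

\begin{proof}
We prove (a) and (b) for both values of $\kappa$, which also proves (d).

\emph{Part (a).} Suppose first that $G$ is nonsingular, and put $Q=G^{-1}$. Run Gibbs samplers for $\Pi_\theta$ and $\Pi_{\theta+tu}$ from a common point, updating the coordinates in turn. Generate each pair of updates as quantiles at one shared uniform level. We claim that the bound $\|\tilde a-a\|_\infty\le\kappa t$ is preserved.

Suppose that it holds before coordinate $j$ is updated. Let $q$ and $\tilde q$ be the two conditional log-densities of that coordinate. Then
\begin{align*}
\tilde q'(x+\kappa t)-q'(x)={}&-Q_{jj}\kappa t-\sum_{l\ne j}Q_{jl}(\tilde a_l-a_l)\\
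&+\big\{h_j'(\theta_j+x+(\kappa+u_j)t)-h_j'(\theta_j+x)\big\}.
\end{align*}
The first line on the right is at most $-\kappa te_j$, where $e_j=Q_{jj}-\sum_{l\ne j}|Q_{jl}|\ge0$. If $\kappa=1$, the term in braces is nonpositive by concavity. In case (d), $e_j=1/\lambda$, and the term in braces is at most $B(1-\kappa)t=\kappa t/\lambda$. In both cases the whole expression is nonpositive.

The conditional density of $\tilde a_j-\kappa t$, divided by that of $a_j$, is therefore nonincreasing. This orders their quantiles, so $\tilde a_j-\kappa t\le a_j$ after the update. Exchanging the two samplers gives $a_j-\kappa t\le\tilde a_j$, which proves the claim.

One full sweep of either sampler has a strictly positive transition density and preserves its target, which also has a strictly positive density. Such a chain converges to its target in total variation from every starting point \cite[Theorem 1 and Corollary 1]{tierney}. The joint laws of the two samplers are thus tight. Any weak limit is a coupling supported on the closed set $\{\|\tilde a-a\|_\infty\le\kappa t\}$.

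If $G$ is singular, apply this result to $G+\epsilon\Id$ and let $\epsilon\downarrow0$. The corresponding measures converge weakly to $\Pi_\theta$ and $\Pi_{\theta+tu}$ by dominated convergence, and the corresponding constants converge to $\kappa$. Any weak limit of the couplings has the required property.

\emph{Part (b).} By (a),
\[
\big|E_{\theta+tu}\psi(\theta_j+a_j)-E_\theta\psi(\theta_j+a_j)\big|\le\kappa t\,E_\theta\sup_{|x|\le t}|\psi'(\eta_j+x)|.
\]
Dividing by $t$ and letting $t\downarrow0$ gives
\[
|\Cov_\theta(\psi(\eta_j),U)|\le\kappa E_\theta|\psi'(\eta_j)|.
\]
The covariance is thus a linear functional of $\psi'$ with norm at most $\kappa$ on a subspace of $L^1$ of the law of $\eta_j$. By the Hahn--Banach theorem and the duality of $L^1$ and $L^\infty$, it is represented by a function $-r_j$ bounded by $\kappa$.

\emph{Part (c).} Put $d_j=E_\theta r_j(\eta_j)$ and $\nu_j=E_\theta[-h_j''(\eta_j)\{u_j-r_j(\eta_j)\}]$. Gaussian integration by parts gives $E_\theta a=G\,(E_\theta h_l'(\eta_l))_l$. Applying $\partial_u$ to both sides, and using \eqref{e:deriv} and (b), yields $d=G\nu$.

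Let $A=\{j:|d_j|=1\}$. For $j\in A$ we have $r_j(\eta_j)=d_j$ almost surely, so
\[
d_j\nu_j=E_\theta[-h_j''(\eta_j)]\,(d_ju_j-1)\le0.
\]
For small $\epsilon>0$, the vector $x=d+\epsilon\nu$ therefore has $|x_j|\le1$ on $A$ and $|x_j|<1$ off $A$. Also $x=(G+\epsilon\Id)\nu$, so $T_\epsilon x=d$. For $j\in A$, this gives $1\le\sum_l|(T_\epsilon)_{jl}||x_l|$. By Proposition \ref{p:class}, that forces $(T_\epsilon)_{jl}=0$ for all $l\notin A$. Hence $d_A=(T_\epsilon)_{AA}x_A$, and taking Euclidean norms gives $\sqrt{|A|}\le\|T_\epsilon\|_2\sqrt{|A|}$. All eigenvalues of the symmetric matrix $T_\epsilon$ lie in $[0,1)$, so $A$ is empty.
\end{proof}

When $|u_j|=1$, define $L_j[\psi]=u_j\,\partial_uE_\theta\psi(\eta_j)$ and $\omega_j=1-u_jr_j$. Equation \eqref{e:deriv} and Lemma \ref{l:key} give
\begin{equation}\label{e:L}
L_j[\psi]=E_\theta[\psi'(\eta_j)\omega_j(\eta_j)],\qquad1-\kappa\le\omega_j\le1+\kappa,\qquad0<E_\theta\omega_j(\eta_j)<2.
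\end{equation}
In particular, $L_j[\psi]>0$ whenever $\psi'>0$ everywhere.

\section{Derivation of the implied estimand}

\subsection{Proof of Theorem \ref{t:main}}

\emph{Step 1: comparing two sequences.} Expanding the double sum shows that
\begin{equation}\label{e:sym}
\frac12\sum_{z,\tilde z}p_zp_{\tilde z}(z-\tilde z)^\top\{s_i(z)-s_i(\tilde z)\}=\sum_zp_z(z-\pi)^\top s_i(z).
\end{equation}
At a solution of \eqref{e:score}, the right side is integrable and has mean zero.

\emph{Step 2: interpolating between them.} Fix a cluster $i$ and two sequences $z,\tilde z$. Put $u=z-\tilde z\in\{-1,0,1\}^J$. For $t\in[0,1]$, define $\theta^t=\phi^*+\delta^*(\tilde z+tu)$ and
\[
h_j^t(x)=c_{ij}\sum_k\big\{t\log f(Y_{ijk}(z_j)\mid x+o_{ijk})+(1-t)\log f(Y_{ijk}(\tilde z_j)\mid x+o_{ijk})\big\}.
\]
By A3, these functions satisfy the conditions of Appendix \ref{a:lemma}. Let $L_j^t$ be the operator in \eqref{e:L} for the functions $h^t$ at $\theta^t$. Define also
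\begin{align*}
\psi_{ijk}(x)&=\frac{\log f(Y_{ijk}(1)\mid x+o_{ijk})-\log f(Y_{ijk}(0)\mid x+o_{ijk})}{\ITE_{ijk}},\\
\chi^t_{ijk}(x)&=-t\,g(Y_{ijk}(z_j),x+o_{ijk})-(1-t)\,g(Y_{ijk}(\tilde z_j),x+o_{ijk}),
\end{align*}
with $\psi_{ijk}(x)=x/\sigma^2$ if $\ITE_{ijk}=0$. By A3, both functions belong to $\mathcal A$ and have strictly positive derivatives.

Let $\Phi(t,\theta)=\log\int\exp\{\sum_jh^t_j(\theta_j+a_j)\}N_G(da)$, and let $F(t)$ be $\partial_u\Phi$ evaluated at $(t,\theta^t)$. Then $m_iF(1)=u^\top s_i(z)$ and $m_iF(0)=u^\top s_i(\tilde z)$. Since $h_j^1-h_j^0=u_jc_{ij}\sum_k\ITE_{ijk}\psi_{ijk}$, we have
\[
\partial_t\Phi=\sum_ju_jc_{ij}\sum_k\ITE_{ijk}E_\theta\psi_{ijk}(\eta_j),\qquad
\partial_u\Phi=-\sum_ju_jc_{ij}\sum_kE_\theta\chi^t_{ijk}(\eta_j),
\]
where $E_\theta$ is computed with $h^t$. By the chain rule,
\begin{equation}\label{e:F}
F'(t)=\partial_u\partial_t\Phi+\delta^*\partial_u^2\Phi=\sum_{j:u_j\ne0}c_{ij}\sum_k\big\{\ITE_{ijk}L_j^t[\psi_{ijk}]-\delta^*L^t_j[\chi^t_{ijk}]\big\}.
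\end{equation}

\emph{Step 3: the weights.} Define
\begin{equation}\label{e:weights}
\begin{split}
w_{ijk}&=\frac{m_ic_{ij}}2\sum_{z,\tilde z:\,z_j\ne\tilde z_j}p_zp_{\tilde z}\int_0^1L_j^t[\psi_{ijk}]\,dt,\\
v_{ijk}&=\frac{m_ic_{ij}}2\sum_{z,\tilde z:\,z_j\ne\tilde z_j}p_zp_{\tilde z}\int_0^1L_j^t[\chi^t_{ijk}]\,dt,
\end{split}
\end{equation}
where each integrand depends on the pair $(z,\tilde z)$ as in Step 2. By \eqref{e:deriv}, the integrands are explicit moments, continuous in $t$ and measurable in $W_i$. By \eqref{e:L}, they are strictly positive. The sums are nonempty exactly when period $j$ has positivity.

Integrating \eqref{e:F} over $t$ shows that the left side of \eqref{e:sym} equals $\sum_{j,k}(w_{ijk}\ITE_{ijk}-\delta^*v_{ijk})$. This proves \eqref{e:main}. Under the stated moment condition, \eqref{e:main} implies that $\bar v$ is finite if $\delta^*\ne0$, and that $\mathrm{wATE}=0$ if $\delta^*=0$. In both cases \eqref{e:ratio} follows.

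\emph{Step 4: canonical models.} Here $\psi_{ijk}'=1/\sigma^2$ and $(\chi^t_{ijk})'(x)=\mu'(x+o_{ijk})/\sigma^2$. By \eqref{e:L},
\[
L_j^t[\psi_{ijk}]=E_\theta[\omega_j]/\sigma^2,\qquad L_j^t[\chi^t_{ijk}]=E_\theta[\omega_j\,\mu'(\eta_j+o_{ijk})]/\sigma^2.
\]
The first quantity does not depend on $k$ and lies in $(0,2/\sigma^2)$. It equals $1/\sigma^2$ when $G=0$. Since $\frac12\sum_{z_j\ne\tilde z_j}p_zp_{\tilde z}=\pi_j(1-\pi_j)$, we obtain \eqref{e:two}. The second identity gives the claim about $v_{ijk}/w_{ijk}$.

In the linear model, $E_\theta\eta$ is affine in $\theta$ with $\partial_uE_\theta\eta=N_i(G+N_i)^{-1}u$. Together with $C=\frac12\sum p_zp_{\tilde z}uu^\top$, this gives the formula for $w_{ij}$ stated after the theorem.\qed

\subsection{Proof of Corollaries \ref{c:sign} and \ref{c:bounds}}

With monotone effects, $\sum_{j,k}w_{ijk}\ITE_{ijk}\ge0$, while $\sum_{j,k}v_{ijk}>0$ always. If $\delta^*<0$, the integrand in \eqref{e:main} is strictly positive, which is impossible. Equation \eqref{e:main} also shows that $\delta^*=0$ exactly when $\sum_{j,k}w_{ijk}\ITE_{ijk}=0$ almost surely. This proves the first part of Corollary \ref{c:sign}.

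For the second part, the limiting score is continuous and has no zero on the part of the compact set where $\delta\le0$. It is therefore bounded away from zero there. By A2 and the uniform law of large numbers within each sequence, the sample score has no zero there with probability tending to one. The argument is the same with the signs reversed.

For Corollary \ref{c:bounds}, apply Lemma \ref{l:key}(d) with $B=B_0\max_jK_{ij}$. Then $1-\kappa=1/\DE_i$, and \eqref{e:L} gives the bounds on $w_{ij}$. If all $\pi_j=1/2$, then $w^0_{ij}=w^0$ is a constant. Writing $n=E[\sum_jK_{ij}]$, we get
\[
E\sum_jw_{ij}\Delta_{ij}\ge\frac{w^0n}{D}\{\Delta^+-(2D-1)\Delta^-\},\qquad E\sum_jK_{ij}w_{ij}\le\frac{w^0n}{D}(2D-1).
\]
The remaining claims follow from \eqref{e:ratio} and the bounds on $\bar v$.\qed

\section{Derivation of the sign reversals}

\subsection{Proof of Theorem \ref{t:converse} and Corollary \ref{c:iff}}

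\emph{Part 1.} By Proposition \ref{p:class}, some row $l$ of $Q$ is not dominant. Put $u_l=1$. For $j\ne l$, put $u_j=1$ if $Q_{jl}\le0$ and $u_j=-1$ otherwise. Allocate clusters equally to the sequences $(\one+u)/2$ and $(\one-u)/2$. Then $C=uu^\top/4$, and
\[
\sum_jC_{jl}Q_{jl}=\frac14\Big(Q_{ll}-\sum_{j\ne l}|Q_{jl}|\Big)<0.
\]

\emph{Part 2.} Let $\mathbb P_{\theta,G}$ be the working law of a cluster with $K$ individuals per cell and linear predictors $\theta+a$. Let $\ell(Y;\theta,G)$ be its log-likelihood, without the parameter-free term, and let $S$ be the vector of cell totals.

\emph{Step 1: the population.} By \eqref{e:neg}, there is a vector $\zeta$ with strictly positive entries and $\sum_{j,l}C_{jl}Q_{jl}\zeta_l<0$. At $(0,G_0)$ the score for $\theta$ is $Q\,E[a\mid Y]$, so the Fisher information for $\theta$ is
\[
\mathcal I=Q\,\Var(E[a\mid Y])\,Q.
\]
As $K\to\infty$, the cell means converge to $\mu(a_j)$, which determines $a_j$. By martingale convergence, $E[a\mid Y]\to a$ in $L^2$, and hence $\mathcal I\to Q$. Since $\mathrm{tr}(CQ)>0$, we can fix $K\ge2$ such that
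\[
n_1=\sum_{j,l}C_{jl}\mathcal I_{jl}\zeta_l<0<n_0=\sum_{j,l}C_{jl}\mathcal I_{jl}.
\]

Draw $a\sim N_{G_0}$. For each individual in period $j$, let $Y_{jk}(0)$ and $Y_{jk}(1)$ be the quantiles of $f(\cdot\mid a_j)$ and $f(\cdot\mid a_j+\epsilon\zeta_j)$ at one independent uniform level. For $\epsilon>0$, effects are monotone and have a positive mean in every period. The vector $Y(z)$ has law $\mathbb P_{\epsilon\zeta\circ z,G_0}$, where $\circ$ is the entrywise product.

\emph{Step 2: identifiability.} Put $\eta=\theta+a$. Since $K\ge2$, the law $\mathbb P_{\theta,G}$ determines $E\mu(\eta_j)$ and $E[\mu(\eta_j)\mu(\eta_l)]$ for all $j,l$, including $j=l$.

Let $e$ be standard normal. Suppose that $\mu_1=\mu(x_1+s_1e)$ and $\mu_2=\mu(x_2+s_2e)$ have equal means, with $0\le s_1<s_2$. They cross at one point $e_0$, where they share a value $\mu_0$. Both $\mu_2-\mu_1$ and $\mu_2+\mu_1-2\mu_0$ have the sign of $e-e_0$, so
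\[
E\mu_2^2-E\mu_1^2=E[(\mu_2-\mu_1)(\mu_2+\mu_1-2\mu_0)]>0.
\]
The first two moments of $\mu(\eta_j)$ thus determine $G_{jj}$, and then $\theta_j$ by monotonicity. By Price's formula \cite{price}, the derivative of $E[\mu(\eta_j)\mu(\eta_l)]$ in $G_{jl}$ is $E[\mu'(\eta_j)\mu'(\eta_l)]>0$ for $j\ne l$. Hence $G_{jl}$ is determined as well.

\emph{Step 3: locating the maximizers.} Since $b\ge0$, we have $\ell\le S^\top\theta/\sigma^2+S^\top GS/(2\sigma^4)$. Jensen's inequality gives $\ell\ge\{S^\top\theta-K\sum_jEb(\theta_j+a_j)\}/\sigma^2$. So $|\ell|$ is at most a constant times $1+\|S\|^2$ on compact parameter sets. Also $E[\|S\|^2\mid\eta]$ grows at most exponentially in $\eta$. By dominated convergence, the limiting log-likelihood
\[
H_\epsilon(\phi,\delta,G)=\sum_zp_z\,\mathbb E_{\epsilon\zeta\circ z,G_0}\,\ell(Y;\phi+\delta z,G)
\]
is jointly continuous in $(\epsilon,\phi,\delta,G)$.

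By Step 2, the information inequality and $|\mathcal Z|\ge2$, the unique maximizer of $H_0$ is $(0,0,G_0)$. By compactness, all maximizers of $H_\epsilon$ converge to this point as $\epsilon\downarrow0$. For small $\epsilon$, they are therefore interior in $(\phi,\delta)$ and have nonsingular $G$.

\emph{Step 4: their sign.} For $G$ near $G_0$, put $\Sigma=\Var(\eta\mid Y)$ under $(\theta,G)$. Then
\[
\nabla_\theta\ell=G^{-1}(E[\eta\mid Y]-\theta),\qquad\nabla^2_\theta\ell=G^{-1}\Sigma G^{-1}-G^{-1}.
\]
The Brascamp--Lieb inequality \cite{bl} states that a density $e^{-V}$ with $\nabla^2V\succeq G^{-1}$ has covariance at most $G$. Thus $\Sigma\preceq G$, and the Hessian is locally uniformly bounded. The Jacobian of $E[\eta\mid Y]$ in $S$ is $\Sigma/\sigma^2$, so the score is locally uniformly bounded by a constant times $1+\|S\|$.

It follows that $\bar s(\vartheta,\theta,G)=\mathbb E_{\vartheta,G_0}\nabla_\theta\ell(Y;\theta,G)$ is differentiable in $(\vartheta,\theta)$ near $(0,0,G_0)$, with derivatives that are continuous in all three arguments. At that point $\partial_\vartheta\bar s=\mathcal I$. Since $\bar s(\theta,\theta,G_0)=0$ identically, we also have $\partial_\theta\bar s=-\mathcal I$ there.

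Any maximizer $(\phi,\delta,G)$ of $H_\epsilon$ solves \eqref{e:score}. By \eqref{e:sym},
\[
\frac12\sum_{z,\tilde z}p_zp_{\tilde z}(z-\tilde z)^\top\big\{\bar s(\epsilon\zeta\circ z,\phi+\delta z,G)-\bar s(\epsilon\zeta\circ\tilde z,\phi+\delta\tilde z,G)\big\}=0.
\]
Apply the mean value theorem to each term, and use $C=\frac12\sum p_zp_{\tilde z}(z-\tilde z)(z-\tilde z)^\top$. This gives
\[
\epsilon\{n_1+o(1)\}-\delta\{n_0+o(1)\}=0,
\]
uniformly over the maximizers as $\epsilon\downarrow0$. For small $\epsilon$, every maximizer therefore has $\delta<\epsilon n_1/(2n_0)<0$. Fix such an $\epsilon$. By the uniform law of large numbers, with the envelope from Step 3, the estimator approaches the set of maximizers in probability. This proves part 2.

\emph{Corollary \ref{c:iff}.} Sufficiency is Corollary \ref{c:sign}. If the family is not contained in the closed set $\mathcal D$, it contains a nonsingular $G_0\notin\mathcal D$. Apply Theorem \ref{t:converse} with $\mathcal G=\{G_0\}$.\qed

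\subsection{Derivation of Example 3}\label{a:gee}

Let $K=100$ and $\rho=0.05$, and put $\gamma=K\rho/\{1+(2K-1)\rho\}=100/219$. Write $\mu_j$ for the fitted mean in period $j$, and put $\varsigma_j=\{\mu_j(1-\mu_j)\}^{1/2}$. Inverting the exchangeable correlation matrix shows that the estimating function for the period $j$ linear predictor is a constant multiple of
\[
(\bar Y_j-\mu_j)-\gamma\,\varsigma_j\sum_l(\bar Y_l-\mu_l)/\varsigma_l.
\]
At the null solution, $\varsigma=(0.3,0.4)^\top$. There the expectation of this function has derivative $\mathcal I=\mathrm{diag}(\varsigma_j^2)-\gamma\varsigma\varsigma^\top$ in the true log odds, and derivative $-\mathcal I$ in the fitted log odds.

Since $2\gamma<1$, the matrix $\mathcal I$ is positive definite, and the implicit function theorem gives a locally unique root. The expansion in Step 4 applies with $C=\one\one^\top/4$ and $\zeta=(1,0)^\top$. It gives
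\[
\frac{\delta^*}{\epsilon}\to\frac{(\mathcal I\one)_1}{\one^\top\mathcal I\one}=\frac{0.09-0.21\gamma}{0.25-0.49\gamma}=-\frac{129}{575}.
\]

\section{Proof of Theorem \ref{t:test}}

Put $\theta^0=\phi+\delta\one/2$ and $T_i(z,y)=\ell_i(y;\phi+\delta z)-\ell_i(y;\theta^0)$. We first show that $T_i(z,y)$ is nondecreasing in $y_{jk}$ if $z_j=1$, and nonincreasing in $y_{jk}$ if $z_j=0$.

Let $y^+$ be obtained from $y$ by increasing the single entry $y_{jk}$. Let $\Pi_\theta$ be the measure of Appendix \ref{a:lemma} defined by the integrand of \eqref{e:lik} at $y$. Then
\[
\ell_i(y^+;\theta)-\ell_i(y;\theta)=m_i\log E_\theta\varrho(\eta_j),\qquad\varrho(x)=\Big\{\frac{f(y^+_{jk}\mid x+o_{ijk})}{f(y_{jk}\mid x+o_{ijk})}\Big\}^{c_{ij}},
\]
and $\varrho$ is increasing by A3. We have $\phi+\delta z=\theta^0+(\delta/2)u$ with $u=2z-\one\in\{-1,1\}^J$. Under the coupling of Lemma \ref{l:key}(a), the two values of $\eta_j$ differ by $(\delta/2)u_j+\tilde a_j-a_j$, which is zero or has the sign of $u_j$. Hence $u_j\{T_i(z,y^+)-T_i(z,y)\}\ge0$, as claimed.

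\emph{Validity.} Let $T=\sum_iT_i$. It differs from $\Lambda$ by a function of $\mathbf y$ alone, so it gives the same $P$. Consider any two assignments $\mathbf z$ and $\tilde{\mathbf z}$. Under $H_0$, replacing $\mathbf Y(\tilde{\mathbf z})$ by $\mathbf Y(\mathbf z)$ can only raise the outcomes that are treated under $\tilde{\mathbf z}$ and lower the others. Therefore
\[
T(\tilde{\mathbf z},\mathbf Y(\mathbf z))\ge T(\tilde{\mathbf z},\mathbf Y(\tilde{\mathbf z}))=:T^*(\tilde{\mathbf z}).
\]
The observed statistic is $T^*(\mathbf Z)$, so
\[
P\ge\Pr\nolimits_{\tilde{\mathbf Z}}\{T^*(\tilde{\mathbf Z})>T^*(\mathbf Z)\}+V\Pr\nolimits_{\tilde{\mathbf Z}}\{T^*(\tilde{\mathbf Z})=T^*(\mathbf Z)\}.
\]
Since $\mathbf Z$ and $\tilde{\mathbf Z}$ have the same law, the right side is uniform on $(0,1)$.

\emph{Optimality.} The hypothesis $H_0$ contains every population in which both potential outcomes equal a given array $\mathbf y$. For each $\mathbf y$, a level $\alpha$ test must therefore reject with probability at most $\alpha$ when $\mathbf Z$ follows the randomization law. Under the working model, the conditional law of $\mathbf Z$ given $\mathbf Y=\mathbf y$ has density proportional to $\exp\Lambda(\mathbf z,\mathbf y)$ with respect to that law. By the Neyman--Pearson lemma, rejecting when $P\le\alpha$ maximizes the conditional power for every $\mathbf y$. It therefore maximizes the power.\qed

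\end{document}
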